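\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{THEOREM}[section]
\newtheorem{pro}[theo]{PROPOSITION}
\newtheorem{lemma}[theo]{LEMMA}
\newtheorem{rk}[theo]{Remark}
\newtheorem{defn}[theo]{DEFINITION}
\newtheorem{cor}[theo]{COROLLARY}
\newenvironment{proof}{\noindent Proof. }{\hfill$\square$\medskip}

\newcommand{\cc}{{\mathcal{C}}}
\newcommand{\cb}{{\mathcal{B}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lo}{\longrightarrow}

\begin{document}

\sf

\title{Galois covering and smash product of a $k$-category:\\ a short proof of the duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C. Cibils and E. N. Marcos proved that the quotient of a linear category by a free group action and the smash product of a graded category are inverse constructions, and that the quotient is equivalent to the skew category. We give a shorter proof, for any commutative ring, any group and any small category. We grade the covering category first, by a degree which depends only on the source and the target of a morphism. The projection then maps each module of morphisms of the covering bijectively onto one homogeneous component of the quotient, and each part of the theorem is read off from this bijection.
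\end{abstract}

\section{Introduction}

Let $k$ be a commutative ring and let $G$ be a group. All categories in this paper are small and $k$-linear, and all functors are $k$-linear. We write $\cc_0$ for the set of objects of $\cc$ and ${}_y\cc_x$ for the $k$-module of morphisms from $x$ to $y$. No finiteness or connectedness is assumed.

A $G$-category is a category on which $G$ acts by automorphisms. It is called free when every object has trivial stabilizer. A $G$-grading of a category $\cb$ consists of decompositions ${}_y\cb_x=\bigoplus_{s\in G}{}_y\cb_x^s$ such that identities have degree $1$, and $gf$ has degree $ts$ whenever $g$ has degree $t$ and $f$ has degree $s$.

The duality theorem of C. Cibils and E. N. Marcos \cite{cima} brings together the work of M. Cohen and S. Montgomery \cite{como} and of M. Beattie \cite{be} on graded rings with that of E. Green \cite{gr} on coverings of quivers with relations. For a free $G$-category $\cc$ and a $G$-graded category $\cb$ it makes three assertions.
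\begin{enumerate}
\item The skew category $\cc[G]$ is equivalent to the quotient $\cc/G$.
\item The smash product $\cb\#G$ is a free $G$-category whose quotient is isomorphic to $\cb$. Hence $(\cb\#G)[G]$ is equivalent to $\cb$.
\item The quotient $\cc/G$ has a $G$-grading for which $(\cc/G)\#G$ is isomorphic to $\cc$.
\end{enumerate}
These are Theorem 2.8, Proposition 3.2 with Corollary 3.3, and Theorem 3.8 of \cite{cima}. We prove them from the definitions.

In section \ref{galois} we choose an equivariant map $d:\cc_0\ra G$ and give degree $d(y)^{-1}d(x)$ to every morphism from $x$ to $y$. This grades $\cc$ itself. The action preserves degrees, so the grading passes to $\cc/G$. Our only lemma says that the projection $P:\cc\ra\cc/G$ maps each ${}_y\cc_x$ bijectively onto a homogeneous component. The first assertion is the direct sum of these bijections.

In section \ref{smash} we obtain the other two. The functor forgetting the second coordinate of $\cb\#G$ has the same property as $P$, which gives the second assertion. The third is the lemma restated: $(P,d):\cc\ra(\cc/G)\#G$ is an isomorphism.

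In \cite{cima} a class of morphisms is handled through a normal form, obtained by moving one end of a representative to a chosen object. The coinvariants are analysed once for each assertion. The first assertion goes through a full subcategory of $\cc[G]$ and a lemma making the objects of an orbit isomorphic; the shorter account in \cite[Section 3.3]{cima2} keeps this route. For the third, a functor $(\cc/G)\#G\ra\cc$ is defined on normal forms, and a computation shows that it respects composition. Here the coinvariants are computed once, and the normal forms, the subcategory and the lemma on isomorphic objects are not needed. Since our last functor starts from $\cc$ and equals $P$ on morphisms, that computation disappears as well.

H. Asashiba \cite{as1,as2} extends the duality to actions which are not free, by means of the universal property of the skew category among functors invariant up to coherent isomorphisms, and obtains a $2$-equivalence. D. Tamaki \cite{ta} treats enriched categories. J. Davies \cite[Section 4.4]{da} compares categories with an action to graded categories with shifts, using the component of degree $1$ instead of the smash product. These results concern variants of the skew category rather than the strict quotient. We neither use nor reprove them.

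The ingredients of our proof are classical, and only their arrangement is claimed here. Labelling each orbit by the elements of $G$ is the idea behind the theorem of J. Gross and T. Tucker on graphs \cite{gt}; see \cite[Theorem 4.4]{bkq} and \cite{cmq} for categories without linear structure. On objects, $(P,d)$ is the usual trivialization of a principal bundle. Degrees of the form $d(y)^{-1}d(x)$ are those of the good gradings of a matrix ring \cite{dinr}, and they are close to the degree adjusters of \cite{as2}. Factoring the forgetful functor through the quotient, as we do for the second assertion, is also done in \cite[Proposition 5.8]{as1}; compare \cite[Theorem 3.7]{crs}.

\section{Galois coverings, degrees and the skew category}\label{galois}

In this section $\cc$ is a free $G$-category. For a $kG$-module $M$ we denote by $M/G$ its coinvariants, that is, the quotient of $M$ by the span of the elements $sm-m$.

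\begin{defn}
The objects of the quotient $\cc/G$ are the orbits of $\cc_0$, and
$${}_\beta(\cc/G)_\alpha=\Big(\bigoplus_{x\in\alpha,\ y\in\beta}{}_y\cc_x\Big)\Big/G .$$
Write $Px$ for the orbit of an object $x$ and $Pf$ for the class of a morphism $f$. For $f\in{}_y\cc_x$ and $g\in{}_z\cc_{uy}$ with $u\in G$, the composition is
$$(Pg)(Pf)=P(g\circ uf).$$
The projection $P:\cc\ra\cc/G$ is called a Galois covering.
\end{defn}

Let us check that this defines a category. By freeness $u$ is determined by the objects $y$ and $uy$. Replacing $f$ by $sf$ does not change $g\circ uf$, and replacing $g$ by $sg$ changes it to $s(g\circ uf)$. So the formula gives a bilinear map on coinvariants. The classes $Pf$ span the modules of morphisms, and any string of consecutive such classes has composable representatives in $\cc$. Hence associativity and identities are inherited from $\cc$, and $P$ is a functor. For the same reason, a functor $Q$ on $\cc$ with $Q\circ s=Q$ for all $s\in G$ induces a functor $\overline Q$ on $\cc/G$ with $\overline QP=Q$.

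\begin{defn}
A coordinate on $\cc$ is a map $d:\cc_0\ra G$ such that $d(sx)=s\,d(x)$ for all $s$ and $x$. The degree of a morphism of $\cc$ from $x$ to $y$ is then
$$\delta(y,x)=d(y)^{-1}d(x).$$
\end{defn}

Coordinates exist because the action is free: pick $x_\alpha$ in each orbit $\alpha$ and put $d(sx_\alpha)=s$. We fix one. Note that it maps each orbit bijectively onto $G$.

Since $\delta(z,y)\delta(y,x)=\delta(z,x)$ and $\delta(x,x)=1$, these degrees form a grading of $\cc$. Moreover
\begin{equation}\label{delta}
\delta(ty,sx)=d(y)^{-1}\,t^{-1}s\,d(x).
\end{equation}
Taking $s=t$ shows that the action preserves degrees.

\begin{lemma}\label{key}
The category $\cc/G$ has a $G$-grading such that, for all objects $x,y$ of $\cc$, the projection is an isomorphism
$$P:\ {}_y\cc_x\ \lo\ {}_{Py}(\cc/G)_{Px}^{\,\delta(y,x)} .$$
\end{lemma}

\begin{proof}
Fix orbits $\alpha$ and $\beta$. For $r\in G$ let $M^r$ be the direct sum of the modules ${}_y\cc_x$ with $x\in\alpha$, $y\in\beta$ and $\delta(y,x)=r$. Each $M^r$ is stable under $G$, so
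$${}_\beta(\cc/G)_\alpha=\bigoplus_{r\in G}M^r/G .$$
We give degree $r$ to $M^r/G$. This is a grading: identities have degree $1$, and if $g$ and $f$ have degrees $t$ and $s$ in $\cc$, then $g\circ uf$ has degree $ts$.

Now let $x\in\alpha$, $y\in\beta$ and $r=\delta(y,x)$. By (\ref{delta}), $\delta(ty,sx)=r$ if and only if $s=t$. As the action is free,
$$M^r=\bigoplus_{s\in G}{}_{sy}\cc_{sx}\ \cong\ kG\otimes_k{}_y\cc_x ,$$
where $sf$ corresponds to $s\otimes f$ and $G$ acts on the left factor. For any $k$-module $V$ the map $V\ra(kG\otimes_kV)/G$ sending $v$ to the class of $1\otimes v$ is bijective, with inverse induced by $s\otimes v\mapsto v$. For $V={}_y\cc_x$ this map is $P$.
\end{proof}

\begin{defn}
The skew category $\cc[G]$ has the same objects as $\cc$, and
$${}_y\cc[G]_x=\bigoplus_{s\in G}{}_y\cc_{sx}.$$
If $f_s$ denotes a morphism $f$ placed in the summand of index $s$, the composition is $g_tf_s=(g\circ tf)_{ts}$.
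\end{defn}

\begin{theo}\label{skew}
For a free $G$-category $\cc$, the assignments $x\mapsto Px$ and $f_s\mapsto Pf$ define an equivalence $\cc[G]\ra\cc/G$.
\end{theo}

\begin{proof}
They define a functor, because $P(g\circ tf)=(Pg)(Pf)$ by definition. It is surjective on objects. By Lemma \ref{key} it maps the summand ${}_y\cc_{sx}$ of ${}_y\cc[G]_x$ bijectively onto the component of ${}_{Py}(\cc/G)_{Px}$ of degree $d(y)^{-1}s\,d(x)$. This degree runs once through $G$ as $s$ does, so the functor is fully faithful.
\end{proof}

\section{The smash product category}\label{smash}

In this section $\cb$ is a $G$-graded category.

\begin{defn}
The objects of the smash product $\cb\#G$ are the pairs $(x,s)\in\cb_0\times G$, and
$${}_{(y,t)}(\cb\#G)_{(x,s)}={}_y\cb_x^{\,t^{-1}s}.$$
Composition and identities are those of $\cb$. An element $u\in G$ sends the object $(x,s)$ to $(x,us)$ and leaves the underlying morphisms of $\cb$ unchanged.
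\end{defn}

This is an action because $(ut)^{-1}(us)=t^{-1}s$, and it is free. It comes with the coordinate $d(x,s)=s$, which we use to grade the quotient.

\begin{pro}\label{quotient}
The quotient $(\cb\#G)/G$ is canonically isomorphic to $\cb$ as a $G$-graded category.
\end{pro}

\begin{proof}
The functor $Q:\cb\#G\ra\cb$ given by $Q(x,s)=x$ and $Qf=f$ is invariant under $G$. So $Q=\overline QP$ for a functor $\overline Q:(\cb\#G)/G\ra\cb$, which is bijective on objects since the orbits are the sets $\{x\}\times G$. Consider the morphisms from $(x,s)$ to $(y,1)$. Both $P$ and $Q$ map them bijectively onto the corresponding component of degree $s$, the first by Lemma \ref{key} and the second by definition. Hence $\overline Q$ preserves degrees and is bijective in each degree.
\end{proof}

Applying Theorem \ref{skew} to $\cb\#G$ we obtain:

\begin{cor}\label{duality}
For every $G$-graded category $\cb$ there is an equivalence $(\cb\#G)[G]\ra\cb$.
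\end{cor}

\begin{rk}
Suppose that $G$ has finite order $n$ and that $\cb$ has one object, with endomorphism algebra $A$. Then $(\cb\#G)[G]$ has $n$ objects and a fully faithful functor to $\cb$, so the direct sum of its modules of morphisms is the matrix algebra $M_n(A)$. Propositions 2.4 and 3.7 of \cite{cima} identify this direct sum with the skew group algebra of the usual smash product of $A$. In this way the Corollary translates into the duality theorem for gradings of \cite{como}.
\end{rk}

It remains to perform the two constructions in the other order.

\begin{theo}\label{main}
Let $\cc$ be a free $G$-category, let $d$ be a coordinate and grade $\cc/G$ by Lemma \ref{key}. Then
$$\Phi:\cc\lo(\cc/G)\#G,\qquad \Phi x=(Px,d(x)),\qquad \Phi f=Pf$$
is an isomorphism of $G$-categories.
\end{theo}

\begin{proof}
The module of morphisms from $\Phi x$ to $\Phi y$ is by definition ${}_{Py}(\cc/G)_{Px}^{\,\delta(y,x)}$, and Lemma \ref{key} says that $\Phi$ maps ${}_y\cc_x$ bijectively onto it. Since $P$ is a functor, so is $\Phi$. It is bijective on objects because $d$ maps each orbit bijectively onto $G$. It commutes with the action because $P$ is invariant and $d$ is equivariant.
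\end{proof}

The three assertions of the Introduction are now proved.

\begin{rk}
The isomorphism $\Phi$ carries $d$ to the coordinate of the smash product. So, up to isomorphism, graded categories correspond exactly to free $G$-categories equipped with a coordinate. The grading of Lemma \ref{key} is the one which \cite[Theorem 3.8]{cima} attaches to the representatives with $d(x_\alpha)=1$. Any other coordinate has the form $x\mapsto d(x)c(Px)$ for a map $c:\cc_0/G\ra G$, and it changes the degree $s$ of a morphism from $\alpha$ to $\beta$ into $c(\beta)^{-1}s\,c(\alpha)$.
\end{rk}

\begin{rk}
The proof rests on two facts: a free $G$-set has an equivariant map to $G$, and $(kG\otimes_kV)/G=V$. Each is a special case of what has been proved. The first is the existence of $\Phi$ when all morphisms of $\cc$ are zero or multiples of identities. The second is Proposition \ref{quotient} for the category concentrated in degree $1$ with two objects $x$ and $y$, endomorphism algebras $k$, ${}_y\cb_x=V$ and ${}_x\cb_y=0$.
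\end{rk}

As an illustration, take the covering of the Kronecker category considered in \cite{cima}. Let $\cc$ be the free category on the arrows $a_i:x_i\ra y_i$ and $b_i:x_i\ra y_{i-1}$ for $i\in\mathbb Z$, and let the generator $t$ of an infinite cyclic group raise all indices by one. The quotient has two parallel arrows $a$ and $b$. The coordinate $d(x_i)=d(y_i)=t^i$ gives $\deg a=1$ and $\deg b=t$, while the coordinate $d(x_i)=t^i$, $d(y_i)=t^{i+1}$ gives $\deg a=t^{-1}$ and $\deg b=1$. By Theorem \ref{main} both smash products are isomorphic to $\cc$.

\end{document}
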